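\documentclass[10pt]{article}
\usepackage[a4paper,hmargin=3.5cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{Ellis}[thm]{Ellis--Numakura Lemma}
\newtheorem{Carlson}[thm]{Carlson Theorem}
\newtheorem*{mainlemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\fp}{\mathrm{fp}^{\Sigma}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\stars}{\begin{center}***\end{center}}

\title{\bfseries Carlson's theorem without minimal idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract}\ \
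The usual proof of Carlson's theorem on variable words starts from a minimal idempotent in a compact semigroup.
We show that minimality is unnecessary: the letters can be added one at a time, each by a single use of the Ellis--Numakura lemma.
We work in the abstract setting of Colla and Zambella.
Their main lemma needs a stronger hypothesis, as a counterexample shows.
We prove the corrected lemma, and we prove Carlson's theorem exactly as they state it.

Msc: primary 05D10, secondary 22A15, 54D80.
\end{quote}

\section{Introduction}\label{intro}

The theorems of Hindman and of Hales and Jewett have a common infinitary extension, due to Carlson~\cite{Carlson} and, independently, to Furstenberg and Katznelson~\cite{FK}.
In~\cite{CZ}, Colla and Zambella derive it from a lemma on semigroups with finitely many retractions, which they approach through model theory.
Here we give a simpler proof.

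The shortest earlier proof known to us is the one by Bergelson, Blass and Hindman~\cite{BBH}; see \cite[Theorem~1.5]{HSZ} for a concise account of its core.
Order the idempotent ultrafilters by setting $p\le q$ when $p\cdot q=q\cdot p=p$.
That proof has three algebraic steps.
First, one finds an idempotent $c$ that is minimal among those on the constant words.
This takes Zorn's lemma to get a minimal left ideal, the Ellis--Numakura lemma to get an idempotent in it, and an argument that this idempotent is minimal.
Second, one finds an idempotent $p\le c$ on the variable words.
Third, one infers from minimality that every substitution sends $p$ to $c$.
The same scheme underlies~\cite{Koppelberg}, \cite{CZ}, and the results on monoid actions in~\cite{Solecki} and~\cite{AC}.

We discard the first and the third step, and perform the second once for each letter.
What makes this possible is the following observation.
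Suppose that an idempotent $p$ lies below its images under some of the substitutions, and let $\tau$ be a further substitution.
Then the old substitutions and the new one all take the same value at $p\cdot\tau p$, namely $\tau p$.
Consequently the existence of idempotents, which is already used for Hindman's theorem, is the only fact about compact semigroups that we need.
The whole algebraic argument is the proof of Proposition~\ref{key}.

We have not found this observation in the literature, but the other ingredients are known.
The passage from a one-sided to a two-sided absorption law is standard, and occurs in this form in the usual proof of Gowers's theorem, see~\cite[Chapter~2]{Todorcevic}.
The construction of the sequence is that of Galvin and Glazer.
Induction on the alphabet goes back to Hales and Jewett.
Recently Di Nasso~\cite{DiNasso} and Ghosh~\cite{Ghosh} combined such an induction with ultrafilters and a pigeonhole argument to prove, without idempotents, the van der Waerden and the Hales--Jewett theorem respectively; they do not treat the infinitary statement.
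Karagiannis~\cite{Karagiannis} has a combinatorial proof of Carlson's theorem which takes the Hales--Jewett theorem as given.
We assume no result of Ramsey theory.

\stars

Section~\ref{ultrafilters} recalls what we need about ultrafilters.
In Section~\ref{idempotents} we construct the idempotent, and in Section~\ref{sequences} we extract a sequence from it.
Section~\ref{carlson} contains the main lemma (Lemma~\ref{main}) and Carlson's theorem (Theorem~\ref{thmCarlson}).
Section~\ref{gowers}, on Gowers's theorem, is a complement and is not needed for these.

The main lemma of~\cite{CZ} is false as printed (Example~\ref{counter}), so we prove it with a corrected hypothesis.
Its consequences \cite[Theorem~7.2, Corollary~7.3]{CZ} need no correction.
All our references to~\cite{CZ} are to the arXiv version.

\stars

We now fix the terminology, which is mostly that of~\cite{CZ}.
Let $G$ be a semigroup and let $\Sigma$ be a finite, possibly empty, set of endomorphisms of $G$.
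Put $\Sigma_1=\Sigma\cup\{\id\}$.
Maps bind more tightly than products, so $\sigma a\cdot b$ means $(\sigma a)\cdot b$.
Given a finite or infinite sequence $\bar a$ in $G$, let $\fp\bar a$ be the set of the products
\begin{equation}\label{product}
\sigma_0a_{i_0}\cdot\ldots\cdot\sigma_ka_{i_k},
\qquad\text{where } k\ge 0,\quad i_0<\dots<i_k,\quad \sigma_0,\dots,\sigma_k\in\Sigma_1 .
\end{equation}
A subsemigroup $C$, possibly empty, is \emph{nice} if no product with a factor outside $C$ belongs to $C$.
A \emph{retraction} onto $C$ is a homomorphism $G\to C$ that fixes each element of $C$.
Any two retractions $\sigma,\tau$ onto $C$ satisfy $\sigma\circ\tau=\tau$.

\begin{example}\label{words}
The case to keep in mind is that of the non-empty words over $A\cup\{x\}$ under concatenation, where $A$ is a finite alphabet and $x\notin A$.
The words without $x$ form a nice subsemigroup $C$.
Each letter of $A$ gives a retraction onto $C$, the substitution of that letter for $x$.
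\end{example}

\begin{definition}
Let $\prec$ be a binary relation on $G$.
A \emph{$\prec$-chain} is a sequence with $a_i\prec a_{i+1}$ for all $i$.
We call $G$ \emph{covered by $D\subseteq G$} if for all $a_1,\dots,a_n\in G$ some $c\in D$ satisfies $a_1,\dots,a_n\prec c$.
We call $G$ \emph{$\Sigma$-closed} if, for every $\sigma\in\Sigma_1$,
\[
a\prec b\prec c\qquad\Longrightarrow\qquad a\prec\sigma b\cdot c\quad\text{and}\quad a\prec b\cdot\sigma c .
\]
\end{definition}

Lemma~\ref{main} reads as follows.

\begin{mainlemma}
Suppose that $\Sigma$ is a finite set of retractions onto a nice subsemigroup $C$, and that $G$ is $\Sigma$-closed and covered by $G\sm C$.
Then every finite coloring of $G$ is constant on $\fp\bar a\sm C$ for some $\prec$-chain $\bar a\in(G\sm C)^\omega$.
\end{mainlemma}

In \cite[Lemma~7.1]{CZ} the implication that defines $\Sigma$-closedness is assumed only for $\sigma=\id$.
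This is not enough, and neither half of the implication can be omitted.

\begin{example}\label{counter}
In Example~\ref{words} take $A=\{0\}$, and let $\Sigma$ consist of the substitution $\sigma$ of $0$ for $x$.
Let $a\prec b$ mean that $b$ is longer than $a$ and begins with $x$.
Then $G$ is covered by $G\sm C$, and $a\prec b\prec c$ implies both $a\prec b\cdot c$ and $a\prec b\cdot\sigma c$.
So all the hypotheses of \cite[Lemma~7.1]{CZ} hold.
Color each word by its first letter.
For any $\prec$-chain $\bar a$, the words $a_1$ and $\sigma a_1\cdot a_2$ belong to $\fp\bar a\sm C$, but the first begins with $x$ and the second with $0$.
Using last letters instead, and the words $a_1$ and $a_1\cdot\sigma a_2$, we see that the other half is needed too.
\end{example}

The gap in~\cite{CZ} is the assertion that the elements of the monster model outside $C$ and $\prec$-above $G$ are closed under multiplication by the minimal idempotent.
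The correction costs nothing when $\Sigma$ is empty; then the lemma is Hindman's theorem in the form of \cite[Theorem~5.1]{CZ}.
It also costs nothing when $a\prec b$ implies $\sigma a\prec\tau b$ for all $\sigma,\tau\in\Sigma_1$.
This is so for the comparison of words by length, and for the relation to which the lemma is applied in~\cite{CZ}.

\section{Ultrafilters, and stable sets}\label{ultrafilters}

Let $\beta G$ be the space of ultrafilters on $G$.
We use the following textbook facts, see \cite[Chapters~3 and~4]{HS}.
\begin{enumerate}
\item $\beta G$ is compact Hausdorff and contains $G$ as a dense subset.
For $D\subseteq G$, the closure $\cl D=\{p:D\in p\}$ is clopen and meets $G$ in $D$.
Every map from $G$ to a compact Hausdorff space has a unique continuous extension to $\beta G$.
\item The product of $G$ extends to an associative product on $\beta G$ such that $z\mapsto z\cdot y$ is continuous for $y\in\beta G$, and $z\mapsto g\cdot z$ is continuous for $g\in G$.
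\item The continuous extension of an endomorphism of $G$ is an endomorphism of $\beta G$.
\end{enumerate}
Extensions of colorings and of endomorphisms keep their names.
By uniqueness, an identity such as $\sigma\circ\tau=\tau$ passes from $G$ to $\beta G$.

A set $B\subseteq\beta G$ is \emph{$\Sigma$-stable} if it contains $\sigma x\cdot y$ and $x\cdot\sigma y$ for all $x,y\in B$ and $\sigma\in\Sigma_1$.
Such a set is in particular a subsemigroup.

\begin{proposition}\label{stable}
Let $\mathcal D$ be a family of subsets of $G$ with the finite intersection property.
Assume that for every $D\in\mathcal D$ and $b\in D$ there is a $D'\in\mathcal D$ such that $\sigma b\cdot c$ and $b\cdot\sigma c$ are in $D$ for all $c\in D'$ and $\sigma\in\Sigma_1$.
Then $B=\bigcap_{D\in\mathcal D}\cl D$ is non-empty, closed and $\Sigma$-stable.
\end{proposition}

\begin{proof}
The set $B$ is closed, and it is non-empty by compactness.
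Fix $x,y\in B$, $\sigma\in\Sigma_1$ and $D\in\mathcal D$.
For $b\in D$, the continuous maps $z\mapsto\sigma b\cdot z$ and $z\mapsto b\cdot\sigma z$ send $D'$ into $D$, hence they send $y$ into $\cl D$.
Thus the continuous maps $z\mapsto\sigma z\cdot y$ and $z\mapsto z\cdot\sigma y$ send $D$ into $\cl D$, hence they send $x$ into $\cl D$.
\end{proof}

\section{Absorbing idempotents in semigroups}\label{idempotents}

We start with the classical lemma, see \cite[Theorem~2.5]{HS}, and its usual proof.

\begin{Ellis}\label{Ellis}
Every non-empty closed subsemigroup of $\beta G$ contains an idempotent.
\end{Ellis}

\begin{proof}
By Zorn's lemma and compactness it contains a minimal non-empty closed subsemigroup $M$.
Take $p\in M$.
As $M\cdot p$ is a closed subsemigroup of $M$, it equals $M$.
So the closed subsemigroup $\{y\in M: y\cdot p=p\}$ is non-empty, and it too equals $M$.
Hence $p\cdot p=p$.
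\end{proof}

Call $p\in\beta G$ \emph{$\Sigma$-absorbing} if the set $P=\{\sigma p:\sigma\in\Sigma_1\}$ is closed under products and $r\cdot p=p\cdot r=p$ for all $r\in P$.
In particular, such a $p$ is idempotent.

\begin{proposition}\label{key}
Assume $\sigma\circ\tau=\tau$ for all $\sigma,\tau\in\Sigma$.
Then every non-empty closed $\Sigma$-stable set $B$ contains a $\Sigma$-absorbing element.
\end{proposition}

\begin{proof}
We argue by induction on $|\Sigma|$.
When $\Sigma$ is empty, this is Lemma~\ref{Ellis}.
Otherwise fix $\tau\in\Sigma$, let $p\in B$ be $(\Sigma\sm\{\tau\})$-absorbing, and consider the idempotent $d=\tau p$.

Every $\sigma\in\Sigma$ satisfies $\sigma d=d$ and $\sigma p\cdot d=d$.
For $\sigma=\tau$ the second equality says that $d$ is idempotent; for the other $\sigma$ it is the image under $\tau$ of $\sigma p\cdot p=p$.
Therefore $\sigma(p\cdot d)=d$ for all $\sigma\in\Sigma$.
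As $p\cdot d\in B$ by stability, $p\cdot d$ belongs to
\[
Y=\big\{y\in B\ :\ y\cdot d=y\ \text{ and }\ \sigma y=d\text{ for all }\sigma\in\Sigma\big\}.
\]
The conditions that define $Y$ are closed and are preserved by products.
So Lemma~\ref{Ellis} gives an idempotent $q\in Y$.
Put $u=d\cdot q$, which is in $B$ by stability.
From $d\cdot d=d$ and $q\cdot d=q$ we get
\[
u\cdot u=d\cdot q\cdot q=u,\qquad
d\cdot u=u\cdot d=u,\qquad
\sigma u=d\cdot d=d\quad\text{for all }\sigma\in\Sigma .
\]
Hence $u$ is $\Sigma$-absorbing, with $P=\{u,d\}$.
\end{proof}

\begin{remark}
The argument does not construct a minimal idempotent in disguise.
It uses the topology only to find idempotents in $B$ and in $Y$.
Thus, with the word `closed' deleted, it works in any semigroup whose non-empty subsemigroups all have idempotents.
Such a semigroup need not have any minimal idempotent, as $(\omega,\max)$ shows.
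\end{remark}

\section{Monochromatic sequences from absorbing idempotents}\label{sequences}

The following is the Galvin--Glazer construction, phrased in terms of continuous colorings.

\begin{proposition}\label{extract}
Let $p$ be $\Sigma$-absorbing and let $\chi$ be a finite coloring of $G$.
Then there is an $\bar a\in G^\omega$ such that every product~\eqref{product} in which some $\sigma_j$ is $\id$ has color $\chi(p)$.
Moreover, each $a_n$ can be taken in a prescribed member of $p$, which may depend on $a_0,\dots,a_{n-1}$.
\end{proposition}

\begin{proof}
Let $P=\{\sigma p:\sigma\in\Sigma_1\}$ and write $1$ for an empty factor.
Suppose $a_0,\dots,a_{n-1}$ have been chosen.
Consider the finitely many maps
\[
z\mapsto\chi(g\cdot\sigma z\cdot r),\qquad\text{where }
g\in\fp(a_0,\dots,a_{n-1})\cup\{1\},\quad \sigma\in\Sigma_1,\quad r\in P\cup\{1\}.
\]
They are continuous and take values in a finite discrete set, so they are all constant on some neighborhood of $p$.
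This neighborhood meets every member of $p$.
Choose $a_n$ in it, and in the prescribed set.
Then, for all $g$, $\sigma$ and $r$ as above,
\begin{equation}\label{swap}
\chi(g\cdot\sigma a_n\cdot r)=\chi(g\cdot\sigma p\cdot r).
\end{equation}
Now take a product~\eqref{product} and replace $a_{i_k},\dots,a_{i_0}$ by $p$, one at a time, from right to left.
At each stage the factors to the right of the current one multiply to an element of $P\cup\{1\}$, so by~\eqref{swap} the color does not change.
We end with $\sigma_0p\cdot\ldots\cdot\sigma_kp$, which equals $p$ if some $\sigma_j$ is $\id$.
\end{proof}

\section{Carlson's theorem}\label{carlson}

It remains to choose the family $\mathcal D$.
Note that if the maps in $\Sigma$ take values in a subsemigroup $C$, then any product~\eqref{product} that lies outside $C$ has some $\sigma_j=\id$.
So the sequence given by Proposition~\ref{extract} makes $\fp\bar a\sm C$ monochromatic.

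\begin{lemma}\label{main}
Suppose that $\Sigma$ is a finite set of retractions onto a nice subsemigroup $C$, and that $G$ is $\Sigma$-closed and covered by $G\sm C$.
Then every finite coloring of $G$ is constant on $\fp\bar a\sm C$ for some $\prec$-chain $\bar a\in(G\sm C)^\omega$.
\end{lemma}

\begin{proof}
For $a\in G$ let $D_a=\{b\in G\sm C: a\prec b\}$.
These sets have the finite intersection property because $G$ is covered by $G\sm C$.
If $b\in D_a$, $c\in D_b$ and $\sigma\in\Sigma_1$, then $\sigma b\cdot c$ and $b\cdot\sigma c$ are in $D_a$, by $\Sigma$-closedness and niceness.
By Propositions~\ref{stable} and~\ref{key}, some $\Sigma$-absorbing ultrafilter contains all the sets $D_a$, and hence also $G\sm C$.
Apply Proposition~\ref{extract}, prescribing $a_0\in G\sm C$ and $a_{n+1}\in D_{a_n}$.
\end{proof}

The next statement is \cite[Theorem~7.2]{CZ}.
There it is deduced from the lemma by a coding into an auxiliary free semigroup.
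We only need to change the family of sets.

\begin{Carlson}[abstract version]\label{thmCarlson}
Suppose that $\Sigma$ is a finite set of retractions onto a nice subsemigroup $C$.
Given $\bar s\in(G\sm C)^\omega$ and a finite coloring of $G$, there are integers $0<n_0<n_1<\cdots$ and elements $a_i\in\fp s_{\restriction[n_i,n_{i+1})}\sm C$ for which $\fp\bar a\sm C$ is monochromatic.
\end{Carlson}

\begin{proof}
The sets $D_n=\fp s_{\restriction[n,\omega)}\sm C$ are non-empty and decreasing.
If $b\in D_n$, then $b\in\fp s_{\restriction[n,m)}$ for some $m>n$.
As $\Sigma_1$ is closed under composition and $C$ is nice, $\sigma b\cdot c$ and $b\cdot\sigma c$ are in $D_n$ for all $c\in D_m$ and $\sigma\in\Sigma_1$.
By Propositions~\ref{stable} and~\ref{key}, some $\Sigma$-absorbing ultrafilter contains all the sets $D_n$.
Apply Proposition~\ref{extract}: start with $n_0=1$, prescribe $a_i\in D_{n_i}$, and then take $n_{i+1}>n_i$ so large that $a_i\in\fp s_{\restriction[n_i,n_{i+1})}$.
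\end{proof}

For a semigroup $C$, let $C[x]$ be the free product of $C$ with the free semigroup on one generator $x$.
Then $C$ is nice in $C[x]$, and substituting an element of $C$ for $x$ is a retraction.
Hence we obtain \cite[Corollary~7.3]{CZ}.
When $C$ is free on $A$, this is the setting of Example~\ref{words}.

\begin{corollary}[Carlson's theorem, classical version]
Let $A$ be a finite set of generators of $C$, and let $\Sigma$ consist of the substitutions of elements of $A$ for $x$.
Then the conclusion of Theorem~\ref{thmCarlson} holds for every $\bar s\in(C[x]\sm C)^\omega$ and every finite coloring of $C[x]$.\qed
\end{corollary}

\section{Gowers's partition theorem}\label{gowers}

The second principle in~\cite{CZ}, their Lemma~8.1, concerns nice subsemigroups $G_1\subseteq\dots\subseteq G_n$ and compositions of homomorphisms $\sigma_i:G_{i+1}\to G_i$.
Besides $\Sigma$-closedness, it needs a hypothesis that relates the maps.
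Indeed, let $G_1$ and $G_2$ be the non-empty words over $\{0,1\}$ and over $\{0,1,x\}$, let $\prec$ hold for all pairs, and let $\sigma_1$ exchange $0$ with $1$ and send $x$ to $0$.
Then $a_0$ and $\sigma_1a_0\cdot a_1$ never begin with the same letter.

The proof in~\cite{CZ} tacitly uses that each $\sigma_i$ extends $\sigma_{i-1}$, where $\sigma_0$ is the identity of $G_1$.
In that case the compositions are the powers of $T=\sigma_{n-1}$, and $T^n=T^{n-1}$.
We prove the principle in this form.
The argument is the usual one~\cite{Gowers,Todorcevic}; we include it to show that Gowers's and Carlson's theorems now rest on the same inductive step.

\begin{lemma}\label{lemGowers}
Let $T$ be a homomorphism of $G$ into a nice subsemigroup $C$ such that $T^{m+1}=T^m$, where $m\ge1$.
Let $\Sigma=\{T,\dots,T^m\}$ and suppose that $G$ is $\Sigma$-closed and covered by $G\sm C$.
Then the conclusion of Lemma~\ref{main} holds.
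\end{lemma}

\begin{proof}
The proof of Lemma~\ref{main} applies once we show that every non-empty closed $\Sigma$-stable set $B$ has a $\Sigma$-absorbing element.
The sets $B_j=T^j[B]$ are closed, and they are $\Sigma$-stable because $T$ commutes with the maps in $\Sigma$.
For $j=m,\dots,0$ we find idempotents $p_j\in B_j$ with $p_j\cdot Tp_j=Tp_j\cdot p_j=p_j$, and with $Tp_j=p_{j+1}$ when $j<m$.

Any idempotent of $B_m$ serves as $p_m$, since $T$ fixes it.
Given $d=p_{j+1}$, write $d=Tv$ with $v\in B_j$.
The closed subsemigroup $\{y\in B_j: y\cdot d=y\text{ and }Ty=d\}$ contains $v\cdot d$, hence it contains an idempotent $q$.
Put $p_j=d\cdot q\in B_j$.
As in Proposition~\ref{key}, $p_j$ is idempotent and $d\cdot p_j=p_j\cdot d=p_j$.
Also, $Tp_j=Td\cdot d=d$.

In the end $T^jp_0=p_j$, and $p_i\cdot p_j=p_j\cdot p_i=p_i$ for all $i\le j$ by induction on $j-i$.
So $p_0$ is $\Sigma$-absorbing.
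\end{proof}

Let $G$ be the semigroup of finitely supported maps $\omega\to\{0,\dots,m\}$ under pointwise maximum.
Let $C$ consist of those that omit the value $m$, and let $T$ lower every non-zero value by one.

\begin{corollary}[Gowers's theorem]
With $\Sigma=\{T,\dots,T^m\}$, every finite coloring of $G$ is constant on $\fp\bar a\sm C$ for some $\bar a\in(G\sm C)^\omega$ with $\operatorname{supp}a_i<\operatorname{supp}a_{i+1}$ for all $i$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lemGowers}, letting $a\prec b$ mean that $b\ne0$ and $\operatorname{supp}a<\operatorname{supp}b$.
\end{proof}

\end{document}
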